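# The prime number race and zeros of $L$-functions on the critical line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the Extended Riemann Hypothesis, we show that small displacements of the zeros of Dirichlet $L$-functions along the critical line can eliminate almost all orderings in the Shanks–Rényi race. The displaced zeros are simple, and they are the zeros of Euler products obtained by reassigning a thin set of primes to other residue classes.

## 1. Introduction

Write $\pi_{q,a}(x)$ for the number of primes up to $x$ in the class $a$ modulo $q$. Given distinct reduced classes $a_1,\dots,a_r$, the Shanks–Rényi problem asks whether each of the $r!$ orderings of the functions $\pi_{q,a_i}(x)$ holds for arbitrarily large $x$.

Littlewood [L] settled the cases $q=3,4$, where his method gives oscillations of size $\sqrt x\log\log\log x/\log x$. Knapowski and Turán [KT] treated many other pairs. For $r\ge3$ one assumes ERH$_q$, that the nontrivial zeros of all $L$-functions modulo $q$ (including the principal one) have real part $\frac12$. Under this hypothesis Kaczorowski [K] showed that the class $1$ is infinitely often first and infinitely often last. Rubinstein and Sarnak [RS] obtained every ordering by assuming also that the nonnegative ordinates of the zeros are linearly independent over $\mathbb Q$. Martin and Ng [MN] weakened this second hypothesis considerably, but did not remove it.

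Ford and Konyagin [FK1] explained the role of the first hypothesis. For every triple of classes they found a *barrier*, a hypothetical set of zeros off the critical line that rules out one of the six orderings; see also [FK2] and [FKL]. It remained to ask whether the zeros can obstruct the race when ERH$_q$ is true. Martin and Ng [MN, §1] raised the problem of constructing such configurations, and showed that in any of them almost all zeros of some $L$-function must enter into linear relations.

In this paper we construct barriers on the critical line. They lie very close to the true zeros, and they come from actual partitions of the primes.

Let $G=(\mathbb Z/q\mathbb Z)^*$, let $\phi=|G|$, and let $C_q$ be the set of nonprincipal characters modulo $q$. A *labelling* is a map $c$ from the primes $p\nmid q$ to $G$. Put
$$\pi_c(x;a)=\#\{p\le x: c(p)=a\},\qquad L_c(s,\chi)=\prod_{p\nmid q}\bigl(1-\chi(c(p))p^{-s}\bigr)^{-1}.$$
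The labelling $c(p)=p\bmod q$ gives the usual functions. We say that an ordering $(a_1,\dots,a_r)$ *occurs* if $\pi_c(x;a_1)\ge\dots\ge\pi_c(x;a_r)$ for arbitrarily large $x$.

**Theorem 1.** *For each $k\ge2$ there is a constant $C$ with the following property. Let $Q\ge q\ge3$, and assume* ERH$_q$. *Then there is a labelling $c$ such that:*

(i) *$c(p)\equiv p\pmod q$ for all $p\le Q$, and for all but $O_{q,Q}(x^{9/10})$ primes $p\le x$.*

(ii) *For $\chi\in C_q$, the function $L_c(s,\chi)$ is analytic in $\Re s>0.45$, and*
$$|L_c(s,\chi)-L(s,\chi)|\le 1/Q\qquad(\Re s\ge0.46,\ |\Im s|\le Q).$$

(iii) *The zeros of $L_c(s,\chi)$ in $\Re s>0.45$ are obtained by moving each zero $\frac12+i\gamma$ of $L(s,\chi)$ to a point $\frac12+i\gamma'$, where*
$$|\gamma'-\gamma|\le\frac1Q\quad(|\gamma|\le Q),\qquad |\gamma'-\gamma|\le C\Bigl(\frac{\log Q}{\log|\gamma|}\Bigr)^{0.99}\quad(|\gamma|>Q).$$
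*The zeros of $\prod_{\chi\in C_q}L_c(s,\chi)$ are simple and nonreal. Their positive ordinates satisfy no nontrivial linear relation with at most $k$ terms and integer coefficients of size at most $Q$.*

(iv) *At most $Q^C$ orderings of $G$ occur.*

(v) *For $a,b\ne1$ and large $x$,*
$$\pi_c(x;a)-\pi_c(x;b)\ll_{q,Q}\frac{\sqrt x}{\log x},\qquad \pi_c(x;1)-\pi_c(x;a)\ll_{q,Q}\frac{\sqrt x\,\log\log\log x}{\log x}.$$

Taking $Q=q$ and $Q=(\phi!)^{\varepsilon/C}$ gives the following.

**Corollary.** *Fix $k$ and $\varepsilon>0$, let $q$ be large, and assume* ERH$_q$.

(a) *There are a constant $C'=C'(k)$ and a labelling satisfying* (i)–(iii) *with $Q=q$ such that, in every race with $r\ge C'\log q/\log\log q$ contestants, at most $\sqrt{r!}$ orderings occur.*

(b) *There is a labelling satisfying* (i)–(iii) *with $Q=(\phi!)^{\varepsilon/C}$ for which at most $(\phi!)^{\varepsilon}$ of the $\phi!$ orderings occur.*

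Thus, in a sense, ERH$_q$ is not sufficient for the Shanks–Rényi conjecture, even with simple zeros, no real zeros and no short linear relations. A proof for large $q$ must distinguish the true $L$-functions from Euler products that agree with them to exponential accuracy up to an exponential height.

Part (v) applies to every modulus, with $Q$ as large as we please. An argument that survives the changes (i)–(iii) cannot show that a normalized race between classes other than $1$ is unbounded. Nor can it improve the order of Littlewood's oscillations, although the analogue of Montgomery's conjecture [M] predicts the larger factor $(\log\log\log x)^2$.

We do not decide the Shanks–Rényi problem for the true primes, and we do not block races with a bounded number of contestants. Also, the functions $L_c(s,\chi)$ inherit the functional equation only approximately, through (ii).

Choosing values at the primes so as to prescribe zeros is an idea used by Seip [S], Bochkov and Romanov [BR], Bochkov [B] and Andersson [A]. Diamond, Montgomery and Vorhauer [DMV] used artificial primes to exhibit the limits of a classical method. The new point here is the choice of the zeros. Their ordinates are dyadic rationals, so the low zeros trace out a closed curve, and the high zeros are placed so that they cannot carry the race far from a small set.

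We now fix conventions and record what we need from the explicit formula. Implied constants may depend on $k$, and other dependence is indicated. We write $X\lesssim Y$ or $X=\tilde O(Y)$ if $|X|\le(q\log Q)^{O(1)}Y$. It suffices to prove Theorem 1 for integers $Q\ge q^{B}$, with $B=B(k)$ large, and with $Q^{1/1000}$ in place of $Q$ in (ii). The general case follows on replacing $Q$ by $\lceil Q\rceil^{B}$. Thus $Q$ is large, and every factor hidden in $\lesssim$ is at most $Q^{1/1000}$.

Choose multisets $Z(\chi)\subset[0,\infty)$ so that the nontrivial zeros of $L(s,\chi)$ are $\frac12+i\gamma$ for $\gamma\in Z(\chi)$ and $\frac12-i\gamma$ for $\gamma\in Z(\bar\chi)$. Zeros at $\frac12$ can be shared out in this way, since their order is even when $\chi$ is real. Let $Z$ be the disjoint union of the $Z(\chi)$ over $\chi\in C_q$. In a sum over $\gamma\in Z$, the letter $\chi$ denotes the character belonging to $\gamma$.

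By [MV, Corollary 14.7], $Z$ has $\tilde O(\log(n+2))$ elements in $[n,n+1]$, and each $Z(\chi)$ meets $[4,C_0]$ for an absolute constant $C_0$. We often use the standard inequality
$$\int_U^{U+1}\Bigl|\sum_\nu c_\nu e^{it_\nu u}\Bigr|^2du\ll\sum_{n\in\mathbb Z}\Bigl(\sum_{n\le t_\nu<n+1}|c_\nu|\Bigr)^2,\tag{1.1}$$
which follows on majorizing the interval by a Fejér kernel.

Fix a smooth even function $w$, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define vectors in $\mathbb R^G$ by
$$E_\chi(t,u)=\Bigl(-2\Re\frac{\bar\chi(a)e^{itu}}{\frac12+it}\Bigr)_{a\in G},$$
$$F(u)=\sum_{\gamma\in Z}E_\chi(\gamma,u),\qquad F_j(u)=\sum_{\gamma\in Z}w(\gamma/2^j)E_\chi(\gamma,u).$$
By (1.1), the series for $F$ converges in $L^2$, uniformly over unit intervals. Let $\mathbf z=\sum_{\chi\in C_q}\bar\chi$. Its coordinates are $\phi-1$ at $a=1$ and $-1$ elsewhere.

**Lemma 1.1.** *Let $T=2^i\ge Q$ and $j\ge i$.*

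(a) *If $1\le|u|\le\log T$, then $F_j(u)-F_i(u)\lesssim T^{-1/8}+e^{-|u|/3}$.*

(b) *There is a set $\mathcal V_T$ of $O(T^{1/10})$ vectors, each $\tilde O(1)$, such that for $|u|\le\frac1{10}\log T$,*
$$F_j(u)-F_i(u)=t\mathbf v+\mu\mathbf z+\tilde O(T^{-1/8}),$$
*where $t\ll1$, $\mu\ll j$, and $\mathbf v\in\mathcal V_T$ does not depend on $j$.*

*Proof.* We have $F=\sum_{\chi\in C_q}f_\chi\,\bar\chi$, where $f_\chi(u)=-\sum_\rho e^{(\rho-1/2)u}/\rho$, summed over the nontrivial zeros of $L(s,\chi)$. Let $\chi^*$ be the primitive character inducing $\chi$. By the explicit formula [MV, Theorem 12.10], for almost all $u>0$,
$$f_\chi(u)=e^{-u/2}\bigl(\psi(e^u,\chi^*)+b_\chi+h_\chi(u)\bigr).\tag{1.2}$$
Here $b_\chi$ is a constant, and $h_\chi(u)$ is $u+\frac12\log(1-e^{-2u})$ for even $\chi$ and $\frac12\log\tanh(u/2)$ for odd $\chi$. Applying (1.1) on $(0,\log2)$ shows that $b_\chi\lesssim1$. By ERH$_q$ we have $\psi(x,\chi^*)\ll\sqrt x\log^2(qx)$.

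For negative $u$ we use $1/\rho+1/\bar\rho=1/|\rho|^2$, which gives
$$f_\chi(u)=-\overline{f_\chi(-u)}-\sum_\rho \frac{e^{(\rho-1/2)u}}{|\rho|^2}.$$
The last sum is $\tilde O(1)$, and it changes by $\tilde O(\delta^{1/2})$ when $u$ changes by $\delta$.

Put $g(u)=\frac12\operatorname{sgn}(u)\log|u|$ for $0<|u|\le1$, and $g(u)=0$ otherwise. These formulas show that $F^\flat=F-g\mathbf z$ satisfies $F^\flat(u)\lesssim(1+|u|)^2$. It has jumps of size $\tilde O(n^{-1/2}\log 2n)$ at the points $\pm\log n$, $n\ge1$, and for $0<\delta\le1$,
$$F^\flat(u+\delta)-F^\flat(u)=\bigl(\text{sum of the jumps in }(u,u+\delta]\bigr)+\tilde O\bigl((1+|u|)^2\delta^{1/2}\bigr).\tag{1.3}$$

Now $F_j(u)=\int F(u-2^{-j}v)\Phi(v)\,dv$, where $\Phi$ is the Schwartz function with Fourier transform $w$. For $|u|\le T$, the range $|v|>2^{j/10}$ contributes $\tilde O(1/T)$. The remaining range carries $\Phi$-mass $1+O(T^{-10})$, and involves only points within $\delta=T^{-9/10}$ of $u$.

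In case (a), $g$ is Lipschitz on this window, and the jumps there have total size $\tilde O(|u|e^{|u|/2}\delta+|u|e^{-|u|/2})$. The claim follows from (1.3).

In case (b), the window contains at most one point $\pm\log n$, and then $n\ll T^{1/10}$. Let $\mathbf v$ be the jump at that point, or $0$ if there is none. The claim follows from (1.3) and the bound $\int|g(u-2^{-j}v)\Phi(v)|\,dv\ll j$. ∎

Section 2 places the zeros on lattices and controls the high ones. Section 3 adjusts a few low zeros so that the race never comes near many ties at once. Section 4 constructs the labelling and completes the proof of Theorem 1. In section 5 we show, under a further hypothesis on primes in short intervals, that the high zeros need only be moved by $|\gamma|^{-1/C}$.

Throughout, $\operatorname{sinc}t=(\sin t)/t$.

## 2. First construction

Put $J=\lceil3000\log_2Q\rceil$ and $H=2^J$, and let $N$ be the power of $2$ in $[Q^5,2Q^5)$. Let $\ell(T)=\log T$ and $N_J=H^{3k+2}$. For $j>J$ define
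$$N_j=2^{\lceil2^{j/2}\rceil},\qquad \Delta_j=\frac{2j^{3/J}}{\ell(2^{j-1})},\qquad K_j(u)=(\operatorname{sinc}\Delta_ju)^J.$$
Then $N\mid N_J\mid N_{J+1}\mid\cdots$. The numbers $\Delta_j$ decrease and satisfy $\Delta_j\ge2^{-j}$, and
$$|K_j(u)|\le H^{-1}j^{-3}\qquad(|u|\ge\ell(2^{j-1})).\tag{2.1}$$

We make the following random choices, independently for each $\gamma\in Z$. Give $\gamma$ the *level* $J$ with probability $w(\gamma/2^J)$, and the level $j>J$ with probability $w(\gamma/2^j)-w(\gamma/2^{j-1})$. Then choose $\gamma'$ as follows.

- If the level is $J$, so that $\gamma\le2H$, choose $\gamma'$ uniformly from $N_J^{-1}\mathbb Z\cap(\gamma,\gamma+1/N]$.
- If the level is $j>J$, so that $2^{j-1}\le\gamma\le2^{j+1}$, let $\gamma'$ be the point of $N_j^{-1}\mathbb Z$ nearest to $\gamma+\Delta_j(\xi_1+\dots+\xi_J)$. Here the $\xi_i$ are independent and uniform on $[-1,1]$.

Every $\gamma'$ is positive, and at level $j>J$,
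$$|\gamma'-\gamma|\le J\Delta_j+1/N_j\le4(J/j)^{0.99}.\tag{2.2}$$
The function
$$S_j(u)=\sum_{\gamma\text{ of level }j}E_\chi(\gamma',u)$$
has period $2\pi N_j$. We estimate it in the manner of Salem and Zygmund [SZ].

**Lemma 2.1.** *The choices can be made so that both of the following hold.*

(a) *For all $j>J$ and $|u|\le\pi N_j$,*
$$S_j(u)=K_j(u)\bigl(F_j(u)-F_{j-1}(u)\bigr)+O(2^{-j/8}).$$

(b) *If $\gamma_1,\dots,\gamma_h$ are distinct members of $Z$, with $1\le h\le k$, and the integers $n_i$ satisfy $0<|n_i|\le Q$, then $\sum n_i\gamma_i'\notin N^{-1}\mathbb Z$.*

*Proof.* Conditionally on $\gamma$ having level $j>J$, Poisson summation gives
$$\mathbb E\,e^{i\gamma'u}=\sum_{v\in u+2\pi N_j\mathbb Z}e^{i\gamma v}K_j(v)\operatorname{sinc}\frac{v}{2N_j}.$$
Since $|K_j(v)|\le(\Delta_jv)^{-2}$, this equals $e^{i\gamma u}K_j(u)+O((N_j\Delta_j)^{-2})$ for $|u|\le\pi N_j$. Only $\tilde O(j2^j)$ members of $Z$ can have level $j$. For each of them, replacing $(\frac12+i\gamma')^{-1}$ by $(\frac12+i\gamma)^{-1}$ costs $O(4^{-j})$. Hence (a) holds with $\mathbb ES_j$ in place of $S_j$.

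Each coordinate of $S_j(u)$ is a sum of $\tilde O(j2^j)$ independent variables of size $O(2^{-j})$. By Hoeffding's inequality, it differs from its mean by more than $2^{-j/8}$ with probability at most $\exp(-2^{2j/3})$. Apply this at the $\exp(O(2^{j/2}))$ points of $4^{-j}\mathbb Z\cap[-\pi N_j,\pi N_j]$. As $S_j$ and its mean have derivative $\tilde O(j2^j)$, summing over the coordinates and over $j$ shows that (a) holds with probability at least $\frac9{10}$.

For (b), condition on the levels. There are at most $8^{jk}$ combinations whose highest level is $j$. Suppose that $\gamma_1$ has this level, and fix the other $\gamma_i'$. The forbidden values of $\gamma_1'$ form a progression of difference $1/(|n_1|N)$. They have total probability at most $QN/N_J$ if $j=J$, and $O(QN/(\Delta_jN_j))$ if $j>J$. So (b) fails with probability
$$\ll \frac{H^{3k+1}}{N_J}+\sum_{j>J}\frac{8^{jk}4^j}{N_j}\ll\frac1H.\qquad∎$$

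Fix such a choice. The next lemma says that, apart from a multiple of $\mathbf z$, the total effect of the high zeros always lies near a small set.

**Lemma 2.2.** *There is a set $\mathcal Y$ of at most $H$ vectors with the following property. Let $u\ge\log H$, and let $(\lambda_j)_{j>J}$ be a nonincreasing, finitely supported sequence in $[0,1]$. Then*
$$\sum_{j>J}\lambda_jS_j(u)=\mathbf y+\mu\mathbf z+\tilde O(H^{-1/30})$$
*for some $\mathbf y\in\mathcal Y$ and $\mu\ll\log\log u$.*

*Proof.* First consider $\sum_{J<j\le j^*}S_j(u)$. Let $u_j\in(-\pi N_j,\pi N_j]$ be congruent to $u$ modulo $2\pi N_j$. By Lemma 2.1(a), the sum equals
$$\sum_{J<j\le j^*}K_j(u_j)\bigl(F_j(u_j)-F_{j-1}(u_j)\bigr)+O(H^{-1/8}).$$
Since $F_j-F_{j-1}\lesssim j$, (2.1) shows that the terms with $|u_j|>\ell(2^{j-1})$ contribute $\tilde O(1/H)$ in all. We discard them.

Divide $(J,j^*]$ into maximal runs of consecutive indices on which $u_j$ has a constant value $v$. The surviving indices of a run, if any, form an interval $i<j\le i'$ with $|v|\le\ell(2^i)$. By partial summation they contribute
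$$\sum_{i<j\le i'}\alpha_j\bigl(F_j(v)-F_i(v)\bigr),\qquad\text{where }\sum_j|\alpha_j|\ll1.\tag{2.3}$$
The bound on the $\alpha_j$ holds because $\Delta_j$ is monotonic and $\operatorname{sinc}^J$ has total variation $O(1)$, uniformly in $J\ge2$.

Suppose a run begins at $j_0>J+1$. Then $u_{j_0}\ne u_{j_0-1}$, and since $N_{j_0-1}\mid N_{j_0}$, this forces $|v|\ge\pi N_{j_0-1}$. By Lemma 1.1(a), (2.3) is $\tilde O(2^{-j_0/8})$. All such runs together contribute $\tilde O(H^{-1/8})$.

The first run remains. If $|v|>\frac1{10}\log H$, it contributes $\tilde O(H^{-1/30})$, again by Lemma 1.1(a). Otherwise $i=J$, and Lemma 1.1(b) shows that (2.3) equals
$$t\mathbf v+\mu\mathbf z+\tilde O(H^{-1/8}),\qquad t\ll1,\quad\mu\ll i',$$
where $\mathbf v\in\mathcal V_H$ depends only on $u$. In this case $u-v$ is a nonzero multiple of $2\pi N_{i'}$, so $i'\ll\log\log u$.

The sum in the lemma is a convex combination of the sums just treated, including the empty one, so it has the same form. Take for $\mathcal Y$ the vectors $t\mathbf v$ with $\mathbf v\in\mathcal V_H$, $t\in H^{-1/2}\mathbb Z$ and $t\ll1$. ∎

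## 3. Second construction

A small ball in $\mathbb R^G$ may still contain many orderings, if many coordinates of its centre are nearly equal. We prevent this by one more adjustment.

From each set $\{\chi,\bar\chi\}\subset C_q$ select one character $\chi$, and one $\gamma_\chi\in Z(\chi)\cap[4,C_0]$. This zero has level $J$. Replace $\gamma_\chi'$ by $\gamma_\chi'+n_\chi/N$, where $1\le n_\chi\le Q^3$, and redefine $S_J$ accordingly. Whatever the integers $n_\chi$ are, Lemmas 2.1 and 2.2 remain true and $S_J$ still has period $2\pi N_J$. Also $|\gamma'-\gamma|\le1/Q$ throughout level $J$.

**Lemma 3.1.** *Let $4\le t_0\le C_0+1$ and $|\omega|=1$, and let $u,b$ be real. At most $4Q^2$ of the numbers $t=t_0+n/N$, $1\le n\le Q^3$, satisfy*
$$\Bigl|\Re\frac{\omega e^{itu}}{\frac12+it}-b\Bigr|\le N^{-15}.$$

*Proof.* By Dirichlet's theorem there is a positive integer $d\le Q^2$ with $du/N\equiv\vartheta\pmod{2\pi}$ and $|\vartheta|\le2\pi/Q^2$. Put $v=\vartheta N/d$. Split the range of $n$ into at most $Q^2$ progressions of difference $d$, each having between $Q$ and $2Q$ terms. On one such progression, $\omega e^{itu}=\omega'e^{itv}$ for a fixed $\omega'$ of modulus $1$, and $t$ lies in an interval $I$ with $|v|\,|I|\le4\pi/Q$.

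It suffices to show that this progression cannot contain five solutions. If it does, then
$$D(t)=\Re\bigl(\omega'e^{itv}(\tfrac12-it)\bigr)-b(\tfrac14+t^2)$$
is $O(N^{-15})$ at five points of $I$ that are at least $1/N$ apart.

**Case I.** $|v|<N^{-3}$. The quadratic $\frac12\Re\omega'+t\,\Im\omega'-b(\frac14+t^2)$ is then $O(N^{-3})$ at these points. By Lagrange interpolation its coefficients are $O(1/N)$. Hence $b$, $\Im\omega'$ and $\Re\omega'$ are all $O(1/N)$, which is impossible.

**Case II.** $|v|\ge N^{-3}$. By the mean value theorem for divided differences, there are $t_3,t_4\in I$ with $D^{(r)}(t_r)\ll N^{-11}$ for $r=3,4$. For these $r$,
$$D^{(r)}(t)=v^{r-1}\Re\bigl(\omega'e^{itv}i^rA_r(t)\bigr),\qquad A_r(t)=v(\tfrac12-it)-r.$$
Divide by $v^{r-1}$ and move $t_4$ to $t_3$, using $|v|\,|I|\ll1/Q$. With $\zeta=\omega'e^{it_3v}i^3$ and $A_r=A_r(t_3)$, we find that $\Re(\zeta A_3)$ and $\Im(\zeta A_4)$ are both $O((1+|v|)/Q)$. Since $A_r\ll1+|v|$, it follows that $\Re(A_3\bar A_4)\ll(1+|v|)^2/Q$. But
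$$\Re(A_3\bar A_4)=(\tfrac v2-3)(\tfrac v2-4)+v^2t_3^2\gg(1+|v|)^2,$$
a contradiction. ∎

Let $\boldsymbol\beta\in\mathbb R^G$ be the vector responsible for Chebyshev's bias, with $\beta_a=\#\{b\in G:b^2=a\}-1$. Put $\eta=N^{-16}$ and
$$\mathcal X=\bigl\{S_J(u)+\mathbf y-\boldsymbol\beta:\ u\in H^{-2}\mathbb Z\cap[0,2\pi N_J],\ \mathbf y\in\mathcal Y\bigr\}.$$
There are at most $7H^{3k+5}$ pairs $(u,\mathbf y)$ here. Fix an integer $m=O(1)$ with $Q^{m/2}>7H^{3k+5}$.

**Lemma 3.2.** *The $n_\chi$ can be chosen so that no $\mathbf x\in\mathcal X$ has $2m$ disjoint pairs $\{a,b\}\subset G$ with $|x_a-x_b|\le2\eta$.*

*Proof.* Choose the $n_\chi$ independently and uniformly. Fix $u$, $\mathbf y$ and $2m$ disjoint pairs, and let $\mathcal W$ be the span of the corresponding vectors $1_a-1_b$. If all the pairs satisfy $|x_a-x_b|\le2\eta$, then
$$|\langle\mathbf x,\mathbf w\rangle|\le2\sqrt m\,\eta\tag{3.1}$$
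for every unit vector $\mathbf w\in\mathcal W$.

We choose unit vectors $\mathbf w_1,\dots,\mathbf w_m\in\mathcal W$ and selected characters $\chi_1,\dots,\chi_m$ in turn. Take $\mathbf w_i$ orthogonal to the real and imaginary parts of $\chi_1,\dots,\chi_{i-1}$, which is possible because $\dim\mathcal W=2m$. Since $\mathbf w_i$ is real and has mean zero, Parseval's identity provides a selected character $\chi_i$ with
$$\Bigl|\sum_a\mathbf w_i(a)\bar\chi_i(a)\Bigr|\ge1.$$

By Lemma 3.1, the event (3.1) for $\mathbf w_i$ has probability at most $4/Q$, conditionally on all the variables other than $n_{\chi_i}$. This event does not depend on $n_{\chi_1},\dots,n_{\chi_{i-1}}$. Averaging over $n_{\chi_1}$, then over $n_{\chi_2}$, and so on, we see that all $m$ events hold with probability at most $(4/Q)^m$.

There are at most $q^{4m}$ choices of the pairs, and $4q^4\le Q^{1/2}$. So the lemma fails with probability at most $7H^{3k+5}Q^{-m/2}<1$. ∎

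Fix such $n_\chi$. The numbers $\gamma'$ are now final.

## 4. Third construction

We switch on the new zeros gradually, and label the primes so as to follow them. Define the *index* $\iota(\gamma)$ to be the level of $\gamma$ if that exceeds $J$, and $\lfloor\log_2(\gamma+1)\rfloor$ otherwise. Thus $2^{\iota(\gamma)}\asymp\gamma+1$. Put
$$F^\sharp(u)=\sum_{\gamma\in Z}w\bigl(2^{\iota(\gamma)}e^{-u/10}\bigr)E_\chi(\gamma',u),\qquad V(x)=\frac{\sqrt x}{\phi}\bigl(F^\sharp(\log x)-\boldsymbol\beta\bigr).$$
The coordinates of $V$ have sum zero, and trivial estimates give
$$V(x)\lesssim\sqrt x\log^2x,\qquad V'(x)\lesssim x^{-2/5}\log^2x\qquad(x\ge2).\tag{4.1}$$

Let $\theta_0(x)=\sum_{p\le x,\,p\nmid q}\log p$ and $\theta_c(x;a)=\sum_{p\le x,\,c(p)=a}\log p$. Define the target and the excess of the class $a$ by
$$U_a(x)=\theta_0(x)/\phi+V_a(x),\qquad e_a(x)=\theta_c(x;a)-U_a(x).$$
The excesses have sum zero.

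We label the primes in increasing order. Let $p\equiv a\pmod q$. If $p\le Q$ or $e_a(p^-)\le p^{2/5}$, put $c(p)=a$. Otherwise let $c(p)$ be any class $b$ with $e_b(p^-)\le0$. Write $Q_1=Q+Q^{0.56}$.

**Lemma 4.1.** *We have $e_a(x)\lesssim x^{2/5}$ for all $a\in G$ and $x\ge Q_1$, and* (i) *holds.*

*Proof.* Let $Q\le y\le x$. If $x-y\ge x^{0.55}$, the Riemann hypothesis gives $\theta_0(x)-\theta_0(y)\ge\frac12(x-y)$, so $U_a(x)-U_a(y)\ge x^{0.54}$ by (4.1). If $x-y<x^{0.55}$, then (4.1) gives $U_a(x)-U_a(y)\ge-x^{1/5}$.

Let $x\ge Q_1$. If no prime in $(Q,x]$ has label $a$, then $e_a(x)\le e_a(Q)-x^{0.54}\le0$, since $e_a(Q)\lesssim\sqrt Q$. Otherwise let $y$ be the last such prime. Then $e_a(y)\le y^{2/5}+\log y$, and so $e_a(x)\le2x^{2/5}$. As the excesses have sum zero, the first assertion follows.

In the rest of the proof, constants may depend on $q$ and $Q$. Let $\mathbf d(x)$ be the vector of excesses for the labelling $p\bmod q$. Let $X$ be large and put $\delta=X^{-3/4}$. By (1.2) and (4.1), the function $\mathbf d(x)-\phi^{-1}\sqrt x\,F(\log x)$ has total variation $O(X^{3/5}\log^2X)$ on $[X/2,4X]$. By (1.1), $F(u+\delta)-F(u)$ has $L^2$ norm $O(\delta^{1/2}\log X)$ on unit intervals. Averaging over the starting point, we can therefore cover $[X,2X]$ by $O(X^{3/4})$ consecutive intervals $(y,y']$, with $y'=ye^\delta$, such that
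$$\sum|\mathbf d(y')-\mathbf d(y)|\ll X^{7/8}\log X.$$

On each interval, $\mathbf e=(e_a)$ varies by $O(X^{1/4}\log X)$. So if a prime in $(y,y']$ is transferred from $a$ to $b$, then $e_a(y)-e_b(y)\gg X^{2/5}$. Moreover,
$$|\mathbf e(y')|^2-|\mathbf e(y)|^2=2\langle\mathbf e(y),\mathbf d(y')-\mathbf d(y)\rangle-2\sum_p\bigl(e_a(y)-e_b(y)\bigr)\log p+O(X^{1/2}\log^2X),$$
where the sum is over the transferred primes in $(y,y']$. Add these identities. The number $n$ of transferred primes in $[X,2X]$ satisfies
$$X^{2/5}n\ll X^{4/5}+X^{2/5+7/8}\log X+X^{5/4}\log^2X.$$
Thus $n\ll X^{7/8}\log X$, which gives (i). ∎

**Lemma 4.2.** *The labelling satisfies* (ii) *and* (iii).

*Proof.* Fix $\chi\in C_q$. To a zero $\rho=\frac12\pm i\gamma$ of $L(s,\chi)$, with $\gamma$ in $Z(\chi)$ or $Z(\bar\chi)$ respectively, associate $\rho'=\frac12\pm i\gamma'$. Put
$$f^*(u)=-\sum_\rho \frac{e^{(\rho'-1/2)u}}{\rho'},\qquad f^\sharp(u)=\frac1\phi\sum_a\chi(a)F^\sharp(u)_a.$$
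Then $f^\sharp$ is $f^*$ with the weights $w(2^{\iota(\gamma)}e^{-u/10})$ inserted. By (1.1), the terms of index $j$ have $L^2$ norm $\tilde O((j+1)2^{-j/2})$ on unit intervals. Hence
$$\|f^*-f^\sharp\|_{L^2[U,U+1]}\lesssim Ue^{-U/20}\qquad(U\ge1).\tag{4.2}$$

Let $\psi_c(x,\chi)=\sum_{p^\nu\le x,\,p\nmid q}\chi(c(p))^\nu\log p$. Let $\epsilon=1$ if $\chi$ is real, and $\epsilon=0$ otherwise. Since $\sum_a\chi(a)\beta_a=\epsilon\phi$, Lemma 4.1 shows that for $x\ge Q_1$ the primes contribute $\sqrt x\,(f^\sharp(\log x)-\epsilon)+\tilde O(x^{2/5})$.

For all $y\ge1$ we have $\theta_c(y;a)=y/\phi+\tilde O(y^{0.6})$. This follows from ERH$_q$ when $y\le Q_1$, and from Lemma 4.1 and (4.1) when $y\ge Q_1$. So the squares of primes contribute $\epsilon\sqrt x+\tilde O(x^{0.3})$. Higher powers contribute $O(x^{1/3})$. Therefore
$$\psi_c(x,\chi)=\sqrt x\,f^\sharp(\log x)+\tilde O(x^{2/5})\qquad(x\ge Q_1).\tag{4.3}$$

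Define
$$r(u)=e^{-u/2}\bigl(\psi_c(e^u,\chi)-\psi(e^u,\chi)\bigr)-\bigl(f^*(u)-f_\chi(u)\bigr),\qquad R(s)=\int_0^\infty r(u)e^{(1/2-s)u}du.$$
By (1.2), (4.2) and (4.3), $\int_U^{U+1}|r|\lesssim Ue^{-U/20}$ for $U\ge\log Q_1$.

Consider next the interval $[0,\log Q_1]$. The first term of $r$ vanishes for $u\le\log Q$, and its $L^1$ norm is $\tilde O(Q^{-0.38})$. The second term has norm $\tilde O(1/Q)$. Indeed, the zeros of level $J$ move by at most $1/Q$, and the others contribute $\tilde O(H^{-1/2})$ by (1.1). Consequently $R(s)$ is analytic for $\Re s>0.45$, and
$$R(s)\lesssim Q^{-1/100}\qquad(\Re s\ge0.46).$$

For $\Re s>1$, termwise integration gives
$$\frac{L_c'}{L_c}(s,\chi)-\frac{L'}{L}(s,\chi)=\sum_\rho\Bigl(\frac1{s-\rho'}-\frac1{s-\rho}\Bigr)+\sum_\rho\Bigl(\frac1{\rho'}-\frac1\rho\Bigr)-sR(s).$$
Both sums converge absolutely by (2.2), and the second is $\tilde O(1/Q)$. Thus
$$L_c(s,\chi)=L(s,\chi)\,\Pi(s)\,e^{h(s)},\qquad \Pi(s)=\prod_\rho\frac{1-s/\rho'}{1-s/\rho}=\prod_\rho\Bigl(1+\frac{s(\rho'-\rho)}{\rho'(\rho-s)}\Bigr),$$
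with $h$ analytic in $\Re s>0.45$. This continues $L_c(s,\chi)$ to that half-plane and shows that its zeros there are exactly the $\rho'$. Part (iii) now follows from (2.2), the bound $1/Q$ at level $J$, and Lemma 2.1(b).

At $s=2$, both $L_c/L$ and $\Pi$ are $1+\tilde O(1/Q)$, so we may take $h(2)\lesssim1/Q$. Integrating $h'$ then gives $h(s)\lesssim|s|^2Q^{-1/100}$ for $\Re s\ge0.46$.

Suppose that $0.46\le\Re s\le2$ and $|\Im s|\le Q^{1/1000}+1$. If $s$ is at distance at least $Q^{-1/2}$ from every $\rho$, then $\Pi(s)=1+\tilde O(|s|Q^{-1/2})$. Since $L(s,\chi)\ll q|s|$, we obtain
$$L_c(s,\chi)-L(s,\chi)\lesssim|s|^3Q^{-1/100}\ll Q^{-7/1000}.$$
The excluded discs form components of diameter $\tilde O(Q^{-1/2})$. The maximum principle extends the bound to all their points with $|\Im s|\le Q^{1/1000}$. For $\Re s\ge2$ the difference is $O(1/Q)$, because the first $Q$ Dirichlet coefficients agree. This proves (ii) in the form required in section 1. ∎

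*Proof of Theorem 1.* Only (iv) and (v) remain. For large $u$, every zero of level $J$ has weight $1$ in $F^\sharp(u)$. Apply Lemma 2.2 with $\lambda_j=w(2^je^{-u/10})$. Since $S_J$ has period $2\pi N_J$ and derivative $\tilde O(H)$, we get
$$F^\sharp(u)-\boldsymbol\beta=\mathbf x+\mu\mathbf z+\tilde O(H^{-1/30}),\qquad\mathbf x\in\mathcal X,\quad\mu\ll\log\log u.\tag{4.4}$$
Let $\pi_0(x)$ count the primes $p\le x$ with $p\nmid q$. Lemma 4.1, (4.4) and partial summation give
$$\frac{\log x}{\sqrt x}\bigl(\phi\,\pi_c(x;a)-\pi_0(x)\bigr)=F^\sharp(\log x)_a-\beta_a+o(1)\qquad(x\to\infty).\tag{4.5}$$
The set $\mathcal X$ is finite and $\mathbf z$ is constant on $G\setminus\{1\}$, so (v) follows.

We have $H^{-1/30}\le Q^{-100}$, while $\eta\gg Q^{-80}$. So for large $x$, the errors in (4.4) and (4.5) together are less than $\eta$ in each coordinate.

For each $\mathbf x\in\mathcal X$, fix a maximal family of disjoint pairs with $|x_a-x_b|\le2\eta$. Remove these pairs and the class $1$ from $G$. By Lemma 3.2, fewer than $4m$ classes are removed. Whenever $\mathbf x$ appears in (4.4), the remaining functions $\pi_c(x;a)$ are strictly ordered in the same way as the $x_a$. Hence each $\mathbf x$ accounts for at most $q^{4m}$ orderings of $G$. The number of orderings that occur is at most
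$$7H^{3k+5}q^{4m}\le Q^{O(1)}.\qquad∎$$

## 5. A barrier preserving the spacing statistics

In Theorem 1, a high zero may move slightly farther than the average spacing. This is because ERH$_q$ says little about primes in intervals of length $x^{1-\varepsilon}$. Suppose now that, for some $A\ge2$,
$$|\psi(x+y,\chi)-\psi(x,\chi)|\le(xy)^{1/4}(q\log x)^A\qquad(\chi\in C_q,\ x\ge2,\ 1\le y\le x).\tag{5.1}$$
A bound of this shape is trivial for $y\le x^{1/3}$. For larger $y$ it is weaker than the expected square-root cancellation, in which $y^{1/2}$ would replace $(xy)^{1/4}$; compare [MS].

**Theorem 2.** *Assume* ERH$_q$ *and* (5.1). *Then Theorem 1 holds, with $C$ depending on $k$ and $A$, and with*
$$|\gamma'-\gamma|\le\min\bigl(Q^{-1},\,|\gamma|^{-1/C}\bigr)$$
*for every zero.*

*Proof.* Let all constants depend on $A$, and put $\kappa=1/(10A)$. We claim that Lemma 1.1(a) holds in the longer range $1\le|u|\le T^\kappa$. By (5.1) and partial summation, the sum of the jumps of $F^\flat$ over any subinterval of $[u-\delta,u+\delta]$ is
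$$\lesssim|u|^A\delta^{1/4}+|u|e^{-|u|/2}.$$
With $\delta=T^{-9/10}$, the first term is at most $T^{-1/8}$. The error term in (1.3) is smaller than this, so the claim follows as before.

Now repeat sections 2–4 with $\ell(T)=T^\kappa$ and $J=\lceil3000A\log_2Q\rceil$. The numbers $\Delta_j$ still decrease and exceed $2^{-j}$. Also (2.1) and (2.2) still hold, and Lemma 1.1(a) is available for $1\le|u|\le\ell(T)$. The proofs therefore apply without change.

At level $j>J$ we now have
$$|\gamma'-\gamma|\le J\Delta_j+1/N_j\le2^{-\kappa(j+1)/2}\le\min(Q^{-1},\gamma^{-\kappa/2}).$$
At level $J$ we have $|\gamma'-\gamma|\le1/Q$ and $\gamma\le Q^{O(1)}$. ∎

**Remark.** In Theorem 2, $|\gamma'-\gamma|\log|\gamma|\to0$. Any limiting spacing distribution or correlation function of the true zeros, on the scale of the average spacing, is therefore shared by the barrier. Granted (5.1), adding the pair correlation conjecture or the GUE conjecture to ERH$_q$ does not remove the obstruction.
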